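# Disjoint Paths in DAGs in $O(mn^{k-2})$ Time and in Rectangular Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k\ge3$, we find $k$ vertex-disjoint shortest paths in a DAG in $O((m+n)n^{k-2})$ time, without fast matrix multiplication. In particular, three paths take $O(mn)$ time. A second algorithm runs, up to $n^\varepsilon$, in the time of one $n^{k-2}\times n$ by $n\times n$ matrix product, which is $O(m+n^{k-1+1/(4(k-2))+\varepsilon})$. The best previous bound, due to Cao, Qi and Wang, is $O(m+n^{k-3/4+\varepsilon})$ with the current bound on $\omega$. Our second bound also holds for edge-disjoint paths, where the previous bound was $O(mn^{k-1})$. The algorithms are randomized with one-sided error, and the time bounds are worst-case.

## 1. Introduction

In the $k$ disjoint shortest paths problem ($k$-DSP), we are given a DAG with $n$ vertices, $m$ edges, real edge lengths, and terminal pairs $(s_i,t_i)$ for $i\in[k]=\{1,\dots,k\}$. We seek pairwise vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ is a shortest $s_i$–$t_i$ path. The $k$ disjoint paths problem ($k$-DP) is the case in which all lengths are zero. The edge-disjoint version of $k$-DSP is called $k$-EDSP. Throughout, $k$ is a constant.

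### Previous results

Fortune, Hopcroft and Wyllie [FHW80] solved $k$-DP in DAGs in $O(mn^{k-1})$ time. The same bound holds for $k$-DSP [BK17] and for $k$-EDSP [AVW24]. Two pairs can be handled in linear time [Tho12, AVW24, CQW26a].

For $k\ge3$, the fastest known algorithm for $k$-DP and $k$-DSP is that of Cao, Qi and Wang [CQW26a]. Its expected time is
$$O(m+n^{k-3+\omega+\varepsilon}).$$
Without fast matrix multiplication they obtain $O(mn^{k-2}+n^k)$, in which the term $n^k$ dominates on every simple graph. The recent algorithms for general digraphs [Ami26, CQW26b, LRS26] have larger exponents.

Let $\omega_r=\omega(r,1,1)$ be the exponent, over $\mathbb F_2$, of multiplying an $n^r\times n$ matrix by an $n\times n$ matrix. Then $\omega_1=\omega$ and $r+1\le\omega_r\le r-1+\omega$. Following OpenAI [Ope26] and Uznański [Uzn26], Amanov, van den Berg and Zuiddam [ABZ26, Theorem 1.2] proved over every field that
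$$\omega_r\le r+1+\frac1{4r}\qquad(r\ge1). \tag{1}$$
In particular $\omega\le9/4$, so the bound to beat is $O(m+n^{k-3/4+\varepsilon})$, even on sparse graphs.

### New results

Fix any constant $\gamma>0$. We say that an algorithm *solves* a problem if it outputs either a valid solution or "no", and on feasible instances outputs a solution with probability at least $1-n^{-\gamma}$. We use the model of [CQW26a]: a word RAM with unit-cost addition and comparison of lengths, and unit-cost arithmetic and sampling in $\mathbb F_{2^q}$ for $q=O(\log n)$.

**Theorem 1.** For every fixed $k\ge3$ and $\varepsilon>0$, $k$-DSP and $k$-DP in DAGs can be solved in worst-case time

- **(a)** $O((m+n)\,n^{k-2})$, without fast matrix multiplication;
- **(b)** $O(m+n^{\omega_{k-2}+\varepsilon})$, which by (1) is $O\big(m+n^{k-1+\frac1{4(k-2)}+\varepsilon}\big)$.

**Theorem 2.** For every fixed $k\ge3$ and $\varepsilon>0$, $k$-EDSP in DAGs can be solved in worst-case time
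$$O\big(\min\{(m+n)^{k-1},\ m+n^{\omega_{k-2}+\varepsilon}\}\big).$$

The following table compares the exponents of $n$ for $k$-DSP. It uses (1) for both papers and omits $\varepsilon$.

| $k$ | [CQW26a], any density | Theorem 1(b), any density | Theorem 1(a), $m=O(n)$ |
|---|---|---|---|
| 3 | 2.25 | 2.25 | **2** |
| 4 | 3.25 | **3.125** | **3** |
| 5 | 4.25 | **4.084** | **4** |
| 10 | 9.25 | **9.032** | **9** |
| general | $k-\frac34$ | $k-1+\frac1{4(k-2)}$ | $k-1$ |

Part (a) saves a full factor of $n$ over [FHW80] at every density. It extends the linear bound for two pairs to every $k$. Part (b) is never worse than [CQW26a], whatever the true value of $\omega$, and with (1) it is polynomially better for all $k\ge4$ at every density.

The only case in which we do not lower the exponent is $k=3$ with $m\ge n^{5/4}$. Section 7 shows that for $k=3$ on dense graphs, no circuit for the underlying polynomial beats $n^\omega$. It also shows, for every $k$, that evaluating this polynomial polynomially faster than we do would beat the transfer-matrix method on strips of width $k-1$.

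### Techniques and credit

We start from the first-collision recurrences of [CQW26a], which extend the two-path identity of [AVW24]. We reprove them in Section 2. There are four further ingredients.

1. All terms of the recurrences but one can be evaluated by passes over the edges. The exception involves the entrywise product of two path-sum matrices. For shortest paths in characteristic two, this product is itself the path-sum matrix of a sparse graph (Lemma 7). This identity is a closed form of the subpath-swapping cancellation of [AVW24].
2. For $k\ge4$, [CQW26a] extends each table row as soon as it is final, which rules out products of the full rectangular shape. We keep their divide-and-conquer order and their factorization of the updates, but extend rows lazily and in batches, as they do for $k=3$.
3. A telescoping backward scan recovers the paths deterministically in $O(n^2)$ time. It replaces their randomized extraction procedure.
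4. For edge-disjoint paths, we cancel repeated edges by swapping labels, in the style of [BHKK17]. This increases the number of vertices only by a constant factor.

## 2. First-collision tables

Sections 2–4 use the following setting. Let $\mathbb F$ be a field and $V=[n]$. The *sources* are the vertices $1,\dots,k$. Let $X_1,\dots,X_k\in\mathbb F^{V\times V}$ be strictly upper triangular matrices whose first $k$ columns are zero.

A *path* is a nonempty increasing sequence of vertices. A *tuple ending at* $e\in V^k$ is a tuple $(P_1,\dots,P_k)$ in which $P_i$ is a path from $i$ to $e_i$. Its weight is
$$\prod_i\prod_{(u,v)\in P_i}X_i(u,v).$$
A *collision* is a vertex on at least two of the paths. Let $\Psi(e)$ be the total weight of the collision-free tuples ending at $e$.

Put $N_i=(I-X_i)^{-1}$. Then $N_i(u,v)$ is the total $X_i$-weight of the $u$–$v$ paths, and $N_i=I+N_iX_i$. The total weight of all tuples ending at $e$ is $W(e)=\prod_iN_i(i,e_i)$.

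The letters $S$ and $T$ denote subsets of $[k]$ of size at least two, and $\bar T=[k]\setminus T$. For $c\in V^{\bar T}$, let $(w^T,c)\in V^k$ have coordinate $w$ on $T$ and agree with $c$ elsewhere. We write $c[i\to u]$ for $c$ with coordinate $i$ replaced by $u$.

For $w\in V$ and $c\in V^{\bar T}$, let $Y_T(w;c)$ be the total weight of the tuples ending at $(w^T,c)$ such that

- (i) no vertex smaller than $w$ is a collision, and
- (ii) no path $P_i$ with $i\notin T$ contains $w$.

These *tables* have $O(n^{k-1})$ entries in total. For $e\in V^k$ define
$$C_T(w;e)=Y_T(w;e_{\bar T})\prod_{i\in T}N_i(w,e_i).$$

**Lemma 3** (essentially [CQW26a]). For every $e\in V^k$,
$$\Psi(e)=W(e)-\sum_T\sum_{w\in V}C_T(w;e). \tag{2}$$
If $c\in[v-1]^{\bar S}$ and $e=(v^S,c)$, then
$$Y_S(v;c)=W(e)-\sum_T\sum_{w<v}C_T(w;e). \tag{3}$$
For every $c\in V^{\bar T}$ and $i\notin T$,
$$Y_T(w;c)=\begin{cases}0&\text{if }c_i=w,\\[2pt] \sum_uY_T(w;c[i\to u])\,X_i(u,c_i)&\text{if }c_i>w.\end{cases} \tag{4}$$

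*Proof.* Consider a tuple ending at $e$ whose smallest collision is $w$, and let $T$ be the set of indices of the paths through $w$. Cut these paths at $w$. We obtain a tuple counted by $Y_T(w;e_{\bar T})$ and a $w$–$e_i$ path for each $i\in T$. The removed suffixes contain no vertex smaller than $w$, so any choice of suffixes can be attached back. Hence $C_T(w;e)$ is the total weight of the tuples with this $w$ and this $T$. Subtracting all such classes gives (2).

In (3), condition (ii) is automatic because the paths outside $S$ end before $v$. So we subtract exactly the tuples whose smallest collision is below $v$.

The first case of (4) follows from (ii). Consider the second case. If $w\le k$, both sides vanish, since at least one path indexed by $T$ must enter the source $w$ and so has weight zero. If $w>k$, then $c_i>k$, so $P_i$ has a last edge $(u,c_i)$. Removing or adding the vertex $c_i>w$ affects neither (i) nor (ii). Summing over $u$ gives (4). ∎

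We will also use the following factorization. Suppose $|S|=2$ and $T\ne S$. Since $|T|\ge2$, there is some $j\in T\setminus S$. For $e=(v^S,c)$,
$$C_T(w;e)=Q(v,c_{-j};w)\,N_j(w,c_j),\qquad Q(v,c_{-j};w)=Y_T(w;e_{\bar T})\prod_{i\in T\setminus\{j\}}N_i(w,e_i). \tag{5}$$
Here $c_{-j}$ consists of the $k-3$ coordinates of $c$ other than $j$. The factor $Q$ does not depend on $c_j$ because $j\in T$.

**Lemma 4 (recovery).** Given the tables and the matrices $N_i$, any value $\Psi(e)$ can be computed in $O(n)$ time. If $\Psi(e)\ne0$, a collision-free tuple of nonzero weight ending at $e$ can be found deterministically in $O(n^2)$ time.

*Proof.* The first claim follows from (2).

Suppose $\Psi(e)\ne0$. Then the coordinates of $e$ are distinct. If they are all sources, then $e=(1,\dots,k)$, and we return the trivial paths. Otherwise let $v=e_i>k$ be the largest coordinate. No other path can contain $v$, so
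$$\Psi(e)=\sum_{u<v}\Psi(e[i\to u])\,X_i(u,v).$$
Evaluate the terms for $u=v-1,v-2,\dots$ and stop at the first nonzero one. Recursively find a tuple ending at $e[i\to u]$, and append $v$ to its $i$th path. This creates no collision, because all vertices of that tuple are smaller than $v$.

The step evaluates $v-u$ values of $\Psi$ and lowers $\sum_je_j$ by $v-u$. Thus the whole recursion evaluates at most $kn$ values, each in $O(n)$ time. ∎

## 3. Computing the tables in sparse graphs

Write $\circ$ for the entrywise product of matrices.

**Proposition 5.** Let $k\ge3$. Suppose that all $X_i$ are supported on the edges of a graph with $m$ edges, and that for all $i\neq j$,
$$N_i\circ N_j=(I-X_i\circ X_j)^{-1}. \tag{6}$$
Then the matrices $N_i$ and all tables can be computed in $O((m+n)n^{k-2})$ time.

*Proof.* Put $M=m+n$, and let $\deg(v)$ denote in-degree. For a row vector $f$, the vector $g=fN_i$ satisfies $g=f+gX_i$. Its entries can therefore be computed from left to right in $O(M)$ time. We call this a *pass*. Using $kn$ passes, we first compute all the $N_i$.

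We then perform rounds $v=1,\dots,n$. Round $v$ computes and stores, for all $S,T$ and all $c\in V^{\bar S}$, first the sums
$$A_{S,T}(v;c)=\sum_{w<v}C_T\big(w;(v^S,c)\big),$$
and then the entries $Y_S(v;c)$. The sums involve only table entries from earlier rounds. There are three cases.

*Case 1: $|S|\ge3$.* There are at most $n^{k-3}$ choices of $c$. Direct summation takes $O(n^{k-2})$ time.

*Case 2: $|S|=2$ and $T\ne S$.* Choose $j$ as in (5) and fix $c_{-j}$. Let $f(w)=Q(v,c_{-j};w)$ for $w<v$, and $f(w)=0$ otherwise. By (5),
$$A_{S,T}(v;c)=(fN_j)(c_j).$$
One pass gives these values for all $c_j$. Over all $c_{-j}$, the time is $O(Mn^{k-3})$.

*Case 3: $T=S=\{i,j\}$.* Put $N=N_i\circ N_j$ and $X=X_i\circ X_j$. By definition,
$$A_{S,S}(v;c)=\sum_{w<v}Y_S(w;c)N(w,v).$$
By (6), for $w<v$ we have $N(w,v)=\sum_{w\le u<v}N(w,u)X(u,v)$. Exchanging the two sums and using $N(u,u)=1$ gives
$$A_{S,S}(v;c)=\sum_{u<v}\big(A_{S,S}(u;c)+Y_S(u;c)\big)X(u,v).$$
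Only in-neighbours $u$ of $v$ contribute, and their values are stored for every $c\in V^{\bar S}$. The time is $O((1+\deg(v))n^{k-2})$.

Now (3) gives each entry $Y_S(v;c)$ with $c\in[v-1]^{\bar S}$ in constant time. Every remaining $c$ has a coordinate $c_i\ge v$, and we compute these entries by (4) in lexicographic order of $c$. One entry costs $O(\sum_{i\notin S}(1+\deg(c_i)))$. Since $|\bar S|\le k-2$, these costs sum to $O(Mn^{k-3})$.

Round $v$ therefore takes $O(Mn^{k-3}+\deg(v)\,n^{k-2})$ time. Summing over $v$ gives $O(Mn^{k-2})$. ∎

## 4. Computing the tables by rectangular products

This section does not assume (6).

**Proposition 6.** Let $r=k-2\ge1$ and $\beta>r+1$. Suppose that an $h^r\times h$ matrix and an $h\times h$ matrix over $\mathbb F$ can be multiplied in $O(h^\beta)$ time. Then the matrices $N_i$ and all tables can be computed in $O(n^\beta)$ time.

*Proof.* Add isolated vertices so that $n$ is a power of two. For a power of two $h\le n$, consider products of the following shapes:

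- (α) $n^r\times h$ by $h\times h$;
- (β) $hn^{r-1}\times n$ by $n\times h$;
- (γ) $hn^{r-1}\times h$ by $h\times n$.

Each splits into $(n/h)^r$ products of shape $h^r\times h$ by $h\times h$. Each therefore takes time $O(\mu(h))$, where
$$\mu(h)=(n/h)^rh^\beta\ge n^rh.$$
All matrices in these products have at most $n^rh$ entries, so forming them fits within the same bound. Smaller products are padded with zeros.

We work with the dyadic intervals of $[n]$. If such an interval has halves $J_1<J_2$, then
$$N_i[J_1,J_2]=N_i[J_1,J_1]\,X_i[J_1,J_2]\,N_i[J_2,J_2].$$
Applying this formula bottom-up computes $N_i$ in $O(n^\beta)$ time.

For every $S$, $v$ and $c\in[v-1]^{\bar S}$, keep an accumulator $A_S(v;c)$, initially zero. We define a procedure $\mathrm{Solve}(J)$ for dyadic intervals $J=(a,b]$. It changes only accumulators with $v\in J$, and it has the following specification.

- **On entry,** $A_S(v;c)=\sum_T\sum_{w\le a}C_T(w;(v^S,c))$ for every accumulator with $v\in J$.
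- **On return,** $Y_T(w;c)$ is known for all $T$, all $w\in J$ and all $c\in[b]^{\bar T}$.

Thus rows are extended only as far as the right end of the current interval. The call $\mathrm{Solve}([n])$ satisfies the entry condition and computes all the tables.

If $J=\{v\}$, then (3) and the accumulators give the entries with $c\in[v-1]^{\bar S}$. Entries with a coordinate equal to $v$ are zero by (4). This takes $O(n^r)$ time.

Otherwise let $J_1=(a,p]$ and $J_2=(p,b]$ be the two halves, each of size $h$. The procedure has four steps.

**Step 1.** Call $\mathrm{Solve}(J_1)$. Its entry condition is inherited from $J$.

**Step 2: extend the rows of $J_1$.** For each $T$, we enlarge the ranges of the coordinates $i\in\bar T$ from $[p]$ to $[b]$, one coordinate at a time.

To handle coordinate $i$, arrange the known entries $Y_T(w;c)$ with $w\in J_1$ as a matrix $B$. Its rows are indexed by $(w,c_{-i})$, with the other coordinates in their current ranges. Its columns are indexed by $c_i\in[p]$. Since $|\bar T|\le r$, there are at most $hn^{r-1}$ rows.

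Let $B'$ be the matrix of wanted entries, with the same rows and with columns $c_i\in J_2$. Every such $c_i$ exceeds every $w\in J_1$, so (4) gives
$$B'=B\,X_i[[p],J_2]+B'\,X_i[J_2,J_2].$$
By triangularity, $(I-X_i[J_2,J_2])^{-1}=N_i[J_2,J_2]$. Hence
$$B'=\big(B\,X_i[[p],J_2]\big)\,N_i[J_2,J_2].$$
The first product fits shape (β), and the second fits shape (α).

**Step 3: update the accumulators of $J_2$.** For all $S$ and $T$, we compute
$$\sum_{w\in J_1}C_T\big(w;(v^S,c)\big)\qquad\big(v\in J_2,\ c\in[b]^{\bar S}\big),$$
and add this value to $A_S(v;c)$ whenever $c\in[v-1]^{\bar S}$. Every table entry in these sums has $w\in J_1$ and all coordinates at most $b$, so it is known after Step 2.

- If $|S|\ge3$, direct summation takes time $O(h^2n^{r-1})=O(n^rh)$.
- If $T=S=\{i,j\}$, multiply the matrix $(Y_S(w;c))_{c,w}$ by $(N_i\circ N_j)[J_1,J_2]$. This has shape (α).
- If $|S|=2$ and $T\ne S$, use (5). Multiply the matrix $Q$, with rows $(v,c_{-j})$ and columns $w\in J_1$, by $N_j[J_1,[b]]$. This has shape (γ).

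**Step 4.** The entry condition for $J_2$ now holds. Call $\mathrm{Solve}(J_2)$.

Steps 2 and 4 together establish the return condition for $J$, so the procedure is correct by induction.

Steps 2 and 3 take $O(\mu(h))$ time, and there are $n/(2h)$ intervals of size $2h$. Including the leaves, the total time is
$$O(n^{r+1})+\sum_{h=1,2,4,\dots,n/2}O\big(n^{r+1}h^{\beta-r-1}\big)=O(n^\beta),$$
because $\beta>r+1$. ∎

Over a field of characteristic two, the hypothesis holds with $\beta=\omega_r+\varepsilon$, by applying a fixed bilinear algorithm over $\mathbb F_2$ recursively.

## 5. Proof of Theorem 1

If two sources coincide, answer "no". Otherwise keep one shortest edge from each class of parallel edges, and compute $d_i(v)=\operatorname{dist}(s_i,v)$ for all $i$ and $v$. This takes $O(m+n)$ time in a DAG.

Write $\ell$ for length. An edge $(u,v)$ is *$i$-tight* if $d_i(u)<\infty$ and $d_i(v)=d_i(u)+\ell(u,v)$. An $s_i$–$t_i$ path is shortest exactly when all its edges are $i$-tight.

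No solution uses an edge entering a source. Let $H_i$ consist of the $i$-tight edges that do not enter any source. The solutions are then exactly the vertex-disjoint tuples of $s_i$–$t_i$ paths $P_i\subseteq H_i$. Number the vertices in a topological order of $\bigcup_iH_i$ with $s_i=i$.

Let $\mathbb F=\mathbb F_{2^q}$, with $q$ minimal such that $|\mathbb F|\ge2kn^{\gamma+1}$. Choose an independent uniform value $x_{uv}\in\mathbb F$ for each edge. Put $X_i(u,v)=x_{uv}$ if $(u,v)\in H_i$, and $X_i(u,v)=0$ otherwise. The same value $x_{uv}$ is used for all $i$.

**Lemma 7.** These matrices satisfy (6).

*Proof.* Both sides of (6) are upper triangular with unit diagonal, so fix $w<v$. For a path $P$, let $x(P)$ be the product of its edge values. The $(w,v)$ entry of the right side is $\sum_Px(P)^2$, summed over the $w$–$v$ paths in $H_i\cap H_j$. If $H_i$ or $H_j$ has no $w$–$v$ path, both sides are zero.

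Otherwise let $P\subseteq H_i$ and $P'\subseteq H_j$ be any $w$–$v$ paths. Since $d_i(w)$ is finite, $d_i$ is finite along $P'$. Summing the inequality $\ell(a,b)\ge d_i(b)-d_i(a)$ over the edges of $P'$ gives
$$\ell(P')\ge d_i(v)-d_i(w)=\ell(P).$$
By symmetry $\ell(P)\ge\ell(P')$. So equality holds on every edge of $P'$, which means that $P'\subseteq H_i$. Likewise $P\subseteq H_j$.

Hence $H_i$, $H_j$ and $H_i\cap H_j$ have the same $w$–$v$ paths. In characteristic two,
$$N_i(w,v)N_j(w,v)=\Big(\sum_Px(P)\Big)^2=\sum_Px(P)^2.\qquad∎$$

Put $t=(t_1,\dots,t_k)$. The value $\Psi(t)$ is a random evaluation of the *enumerating polynomial*
$$F=\sum_{\text{solutions}}\ \prod_i\prod_{(u,v)\in P_i}x_{uv}.$$
A solution is determined by its edge set, since each path can be traced from its source. Thus distinct solutions give distinct monomials, and $F\ne0$ exactly when the instance is feasible. The degree of $F$ is less than $n$. By the Schwartz–Zippel lemma, a feasible instance has $\Psi(t)\neq0$ with probability at least $1-n^{-\gamma}$.

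For part (a), compute the tables by Proposition 5, which applies by Lemma 7. For part (b), use Proposition 6. If $\Psi(t)=0$, answer "no". Otherwise Lemma 4 returns a collision-free tuple of nonzero weight. Nonzero weight forces $P_i\subseteq H_i$, so this tuple is a solution. The $O(n^2)$ recovery time is within both bounds because $k\ge3$. ∎

## 6. Edge-disjoint paths: proof of Theorem 2

**The bound $O((m+n)^{k-1})$.** We use a standard reduction (see [AVW24]). Replace each vertex by $k$ copies. Replace each edge $f=(u,v)$ by a new vertex, with arcs of length $\ell(f)$ from all copies of $u$ and arcs of length $0$ to all copies of $v$. Pair $i$ uses the $i$th copies of its terminals.

Edge-disjoint shortest paths lift to vertex-disjoint shortest paths by letting $P_i$ use the $i$th copies throughout. Conversely, vertex-disjoint shortest paths project to edge-disjoint ones. The new DAG has size $O(m+n)$, so Theorem 1(a) gives the bound.

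The second bound requires a reduction that creates only $O(n)$ vertices.

**Construction.** Let $H_i$ now consist of all $i$-tight edges, keeping only $k$ from any parallel class that has more. This preserves feasibility, because the other paths occupy at most $k-1$ edges of a class. Add a new source $s_i'$ and an edge $s_i'\to s_i$ to $H_i$. Place the new sources first in the topological order.

Each new source has a single *port*. Each original vertex $v$ has $k$ ports $(v,1),\dots,(v,k)$. Introduce variables $y_{i,f}$ and $z_{f,a}$ for edges $f$ and $i,a\in[k]$. For every port $p$ of a vertex $u$, put
$$X_i\big(p,(v,a)\big)=\sum_{f\in H_i,\ f:u\to v}y_{i,f}\,z_{f,a}.$$
Order the ports according to their vertices. This is an instance of Section 2 on $k+kn$ ports.

For a tuple $e$ of vertices, let $\Theta(e)$ be the sum of $\Psi(p)$ over all choices of a port $p_i$ of each $e_i$. For $R\subseteq[k]$ and edges $(f_i)_{i\in R}$, define
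$$\pi\big((f_i)_{i\in R}\big)=\sum_{\substack{a:R\to[k]\\ \text{injective}}}\ \prod_{i\in R}z_{f_i,a_i}.$$

Expand each entry of $X_i$ into its edges. A collision-free tuple of port paths then becomes a tuple of paths $P_i\subseteq H_i$, together with an assignment of distinct ports to the paths through each vertex. Therefore
$$\Theta(e)=\sum_{(P_i)}\Big(\prod_i\prod_{f\in P_i}y_{i,f}\Big)\prod_v\pi(\text{the edges by which the paths enter }v). \tag{7}$$
The sum is over all tuples of $s_i'$–$e_i$ paths $P_i\subseteq H_i$, with no disjointness condition.

If $f_i=f_j$ for some $i\ne j$, exchanging $a_i$ and $a_j$ pairs up equal terms of $\pi$. So $\pi=0$ in characteristic two. If the edges are distinct, $\pi$ is a nonempty sum of distinct monomials. Distinct path tuples in (7) have distinct $y$-monomials. Hence $\Theta(t)$ is a nonzero polynomial exactly when an edge-disjoint solution exists. Its degree is at most $2kn$.

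Substitute random values from the field of Section 5 and compute the tables by Proposition 6. This takes $O(m+n^{\omega_{k-2}+\varepsilon})$ time. If $\Theta(t)=0$, answer "no". On a feasible instance this happens with probability at most $n^{-\gamma}$.

**Recovery.** We maintain a tuple $e$ with $\Theta(e)\ne0$, starting from $e=t$. If all its coordinates are new sources, then $e=(s_1',\dots,s_k')$ and we stop. Otherwise let $v=\max_ie_i$ and $R=\{i:e_i=v\}$. By (7),
$$\Theta(e)=\sum_{f=(f_i)_{i\in R}}\pi(f)\Big(\prod_{i\in R}y_{i,f_i}\Big)\Theta(e^f). \tag{8}$$
Here $f_i$ ranges over the edges of $H_i$ entering $v$, and $e^f$ replaces $e_i$ by the tail of $f_i$ for each $i\in R$.

Suppose the edges $f_i$ are fixed for $i\in R'\subseteq R$. The corresponding partial sum of (8) equals
$$\sum_{\substack{a:R\to[k]\\ \text{injective}}}\Big(\prod_{i\in R'}y_{i,f_i}z_{f_i,a_i}\Big)\sum_p\Psi(p),$$
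where

- $p_i$ ranges over the ports of the tail of $f_i$, for $i\in R'$;
- $p_i=(v,a_i)$, for $i\in R\setminus R'$;
- $p_i$ ranges over the ports of $e_i$, for $i\notin R$.

Indeed, expanding $\Psi(p)$ by the last edges of the paths indexed by $R\setminus R'$ gives back the terms of (8). So each partial sum needs $O(1)$ values of $\Psi$ and takes $O(n)$ time.

Fix the edges $f_i$ one at a time, keeping the partial sum nonzero. Try the candidates for $f_i$ in decreasing order of their tails. If the accepted edge has tail $u$, at most $k(v-u)$ candidates were tried. Once all edges are fixed, we have a nonzero term of (8). Its edges are distinct because $\pi(f)\ne0$. Record them and continue with $e^f$.

The vertex $v$ strictly decreases from step to step, so edges recorded in different steps have different heads. The recorded edges therefore form edge-disjoint paths $P_i\subseteq H_i$. As in Lemma 4, the numbers of candidates telescope to $O(n)$, so recovery takes $O(n^2)$ time. ∎

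## 7. How much faster can the polynomial be evaluated?

Theorem 1, like the algorithms of [AVW24] and [CQW26a], evaluates the enumerating polynomial $F$ in characteristic two. We show that this task contains a familiar computation, even for $k$-DP.

Fix $L\ge k\ge3$. For $n\times n$ matrices $M_p$ and $M'_p$ with $m$ nonzero entries in total, let
$$Z=\sum_{w\in[n]^L}\ \prod_{p=1}^{L-1}M_p(w_p,w_{p+1})\prod_{p=1}^{L-k+1}M'_p(w_p,w_{p+k-1}).$$
This is the partition function of a helical grid strip of width $k-1$. The transfer-matrix method keeps an array of $n^{k-1}$ values and repeatedly multiplies it, along one axis, by an $n\times n$ matrix. It takes $O((m+n)n^{k-2})$ or $O(n^{\omega_{k-2}+\varepsilon})$ time. These are exactly the two bounds of Theorem 1.

**Proposition 8.** Over a field of characteristic two with more than $k$ elements, $Z$ is a fixed linear combination of $O_{k,L}(1)$ evaluations of enumerating polynomials of $k$-DP instances. Each instance is a DAG with $O(Ln)$ vertices and $O(m+Ln)$ edges.

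*Proof.* Create *stations* $1,\dots,L$ and $k$ *tracks*. Track $k$ visits every station. Track $j<k$ visits the stations $p\equiv j\pmod{k-1}$. Each track has its own source and sink.

Consecutive stations on a track are joined by a bipartite *channel*, weighted by $M_p$ on track $k$ and by $M'_p$ on the other tracks. Channels of unit weights join each source to its first station, and each last station to its sink. Thus every station has two incoming and two outgoing channels.

Each station can be realized in three ways:

1. as one copy of $[n]$ attached to all four channels;
2. as two copies of $[n]$, each joining a track's incoming channel to the same track's outgoing channel ("straight");
3. as two copies of $[n]$, each joining a track's incoming channel to the other track's outgoing channel ("crossed").

This gives $3^L$ DAGs. Fix a pairing $\sigma$ of sources with sinks. In each DAG, multiply the weights in every channel by a new variable for that channel. By interpolation, extract from $F$ the coefficient of the product of all the new variables. This keeps exactly the solutions that use one edge from each channel. Add the $3^L$ results.

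A term of this sum consists of an edge in each channel and a straight or crossed connection at each station. Let $w_p,w'_p\in[n]$ be the indices at which the two paths pass through station $p$. The term is allowed by realization 1 exactly when $w_p\ne w'_p$, and it is allowed by exactly one of realizations 2 and 3. Its multiplicity is therefore odd exactly when $w_p=w'_p$ for all $p$.

The sum thus equals $\nu_\sigma Z$, where $\nu_\sigma$ is the parity of the number of straight/crossed choices that realize $\sigma$. Equivalently, $\nu_\sigma$ is the coefficient of $\sigma$ in $\prod_p(1+\tau_p)\in\mathbb F_2[S_k]$, where $\tau_p$ transposes the two tracks at station $p$.

As a $k\times k$ matrix over $\mathbb F_2$, $1+\tau_p$ equals $g_pg_p^{\mathsf T}$, where $g_p$ is the indicator vector of these two tracks. Consecutive stations share exactly one track, so $g_p^{\mathsf T}g_{p+1}=1$. The product is therefore $g_1g_L^{\mathsf T}\ne0$. Hence $\nu_\sigma=1$ for some $\sigma$, and we use this pairing. ∎

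For $k=L=3$, we have $Z=\operatorname{tr}\big(M_1M_2(M'_1)^{\mathsf T}\big)$. By the Baur–Strassen theorem [BS83], a circuit for this trace gives a circuit for $n\times n$ matrix multiplication that is larger by only a constant factor. Such a circuit has size $\Omega(n^\omega)$ [BCS97, Chapters 14–15]. So for $k=3$, **division-free circuits for $F$ in characteristic two require size $\Omega(n^\omega)$** on some DAGs with $O(n)$ vertices.

For general $k$, evaluating $F$ polynomially faster than both bounds of Theorem 1 would beat the transfer-matrix method, with a saving in the exponent independent of the strip length $L$. These statements concern the evaluation of $F$. We do not claim a lower bound for the decision problem.
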